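# Multiclass aggregation rates from an urn of coin flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich and Davidovitch-Servadio recently determined the rates for aggregating $M$ score functions under the $K$-class logistic loss. The minimax excess risk has order $\min\{K\ln M/n,\sqrt{\ln M/n}\}$ for estimators in the convex hull of the dictionary, and order $\ln M/n$ for unrestricted estimators. We give a short, self-contained proof. The central lower bound follows, with no case distinction, from the second and fourth moments of a sum of fair signs. The same argument extends this bound from the convex hull to the linear span, and it proves the other lower bounds of their paper for the logistic loss.

## 1. The theorem

Let $K,M\ge2$ and $B\ge 1$. A *dictionary* $\mathcal F=\{f_1,\dots,f_M\}$ consists of functions $\mathcal X\to[-B,B]^K$ whose coordinates sum to zero. We observe $n$ independent pairs $Z_i=(X_i,Y_i)$ from a law $\pi$ on $\mathcal X\times[K]$. The loss, the risk, and the excess risk of an estimator $\hat f$ are

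$$
\ell(v,y)=\ln\sum_{k=1}^K e^{v_k}-v_y,\qquad R(f)=\mathbb E_\pi\,\ell(f(X),Y),\qquad \mathcal E_\pi(\hat f)=\mathbb E R(\hat f)-\min_j R(f_j).
$$

Write $\ell_j(x,y)=\ell(f_j(x),y)$. The averaged exponential weights at temperature $\beta$ are $\hat\theta=\frac1n\sum_{i=0}^{n-1}w^i$, where $w^i$ is the probability vector with $w^i_j\propto\exp\big(-\sum_{s\le i}\ell_j(Z_s)/\beta\big)$. Put

$$
\psi=\min\Big\{\frac{K\ln M}{n},\sqrt{\frac{\ln M}{n}}\Big\}.
$$

The main result of [AD] is the separation between proper and improper aggregation. Parts (a)–(d) below are their Theorems 4, 6, 3 and 5, with explicit constants.

**Theorem 1.**

**(a)** If $n\ge\log_2M$, there is a dictionary for which every estimator with values in $\operatorname{conv}\mathcal F$ satisfies $\sup_\pi\mathcal E_\pi(\hat f)\ge10^{-4}\psi$.

**(b)** If $n\ge\log_2M$, there is a dictionary for which every estimator satisfies $\sup_\pi\mathcal E_\pi(\hat f)\ge10^{-4}(\ln M)/n$.

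**(c)** Let $\beta=e^{2B}K$ if $K<\sqrt{n/\ln M}$, and $\beta=B\sqrt{2n/\ln M}$ otherwise. For every dictionary and every $\pi$, the estimator $\hat f=\sum_j\hat\theta_jf_j$ satisfies $\mathcal E_\pi(\hat f)\le e^{2B}\psi$.

**(d)** Let $\beta=1$. For every dictionary and every $\pi$, the estimator $\hat f=\ln\sum_j\hat\theta_j\operatorname{softmax}(f_j)$ satisfies $\mathcal E_\pi(\hat f)\le(\ln M)/n$.

As in the proofs of [AD], parts (a) and (b) need $\mathcal X$ to contain $\lfloor\log_2M\rfloor+1$ points. The constants are not optimized.

### Previous work

Parts (b)–(d) have classical antecedents. The rate $\ln M/n$ was shown to be optimal for regression in [T] and for binary classification in [L, R]. The analysis of averaged exponential weights is due to [C, Y, JRT]. Mixing softmax probabilities to avoid the poor curvature of the logistic loss appears in [F+].

Part (a) is the heart of the theorem. To my knowledge, its only earlier proof is that of [AD], for $K\ge3$ and $n>4\log_2M$. That proof first derives strong convexity of the loss from eigenvalue bounds for the multinomial covariance matrix. It then treats small and large $K$ separately. Each regime has its own parameters, its own Hellinger computation, and its own cited version of Assouad's lemma.

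### What is new

1. **A direct proof of (a)**, in Sections 2 and 3. It has one case and one tuning parameter. It uses no strong convexity, no divergence between distributions, and no testing lemma. It also covers $K=2$ and all $n\ge\log_2M$.
2. **A stronger conclusion.** Part (a) holds for every estimator with values in $\operatorname{span}\mathcal F$ (Section 6).
3. **One source for five lower bounds.** The same elementary lemma gives (a), (b), and Theorems 2, 9 and 12 of [AD]. Their proofs of the last three use the Berry–Esseen theorem, or Fano's lemma with a sparse packing bound.

Sampling from a finite, randomly labelled population is the familiar "no free lunch" device; [LRS, §7] gives a lower bound of this type for the square loss. The observation that near-linearity of the logistic loss slows down proper learners is from [HKL]. The dictionary in Section 3 is that of [AD].

The idea is as follows. Hide $m$ fair signs at a point of $\mathcal X$. The best dictionary element gains about $\sqrt m$ by following their majority. The estimator sees at most one percent of the signs on average, so it gains only a small fraction of this. Its one advantage is that it can hedge between dictionary elements, but hedging is worth only $O(m/K)$. So it loses about $\sqrt m$ as long as $m\lesssim K^2$.

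## 2. The urn

Put $L=100n$. Fix integers $N,m\ge1$ with $Nm\le L$, two laws $P_+,P_-$ on $[K]$, and $N+1$ points of $\mathcal X$, called *sites* $0,1,\dots,N$.

An urn holds $L$ balls. Each site $x\in[N]$ has $m$ balls, and each of these carries an independent fair sign. The remaining balls belong to site $0$. Given the signs, define $\pi$ as follows. Draw a ball uniformly and let $X$ be its site. Draw $Y$ from $P_+$ or $P_-$ according to its sign, or uniformly from $[K]$ if $X=0$.

In the lower bounds, $\mathbb E$ averages over both the signs and the sample. A randomized estimator is handled by conditioning on its seed. Define the *gain*

$$G(f)=L\,(\ln K-R(f)),$$

which is a sum of one contribution per ball. Since a supremum is at least an average,

$$
\sup_\pi\mathcal E_\pi(\hat f)\ \ge\ \frac{\mathbb E\max_jG(f_j)-\mathbb E\,G(\hat f)}{100n}.\tag{1}
$$

Site $0$ contributes at most $0$ to $G(f)$ by Jensen's inequality, and exactly $0$ if $f(0)=0$. The functions we compare against will vanish outside the sites $1,\dots,N$, so we may ignore site $0$ in (1). If a dictionary has fewer than $M$ members, we fill it up with copies of one member, altered only at site $0$.

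Let $S_x$ be the sum of the $m$ signs at site $x\in[N]$. Let $T_x$ be the sum of the signs of the distinct balls at $x$ that were drawn for the sample. Let $\mathcal G$ record which balls were drawn, their signs, and the labels. Every estimator is $\mathcal G$-measurable.

**Lemma 2.** For each $x\in[N]$,

$$
\mathbb E[S_x\mid\mathcal G]=T_x,\qquad \mathbb E\,T_x^2\le \frac m{100},\qquad \mathbb E|S_x|\ge\sqrt{\frac m3}.
$$

*Proof.* Given $\mathcal G$, the signs of the undrawn balls are still fair. This is the first claim. The draws are independent of the signs, so $\mathbb E T_x^2$ is the expected number of distinct balls drawn at $x$, which is at most $nm/L$. Finally, $\mathbb ES_x^4=3m^2-2m\le 3m^2$, so Hölder's inequality gives

$$m=\mathbb ES_x^2\le(\mathbb E|S_x|)^{2/3}(3m^2)^{1/3}.\qquad\square$$

The last step is the standard fourth-moment proof of Khintchine's inequality.

## 3. Proof of (a)

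Take

$$N=\lfloor\log_2M\rfloor,\qquad m=\big\lfloor\min\{K^2/4,\ n/N\}\big\rfloor\ge1.$$

Give plus balls the label $1$ and minus balls the label $2$. Let $a=\ln2$ and $z=(1,-1,0,\dots,0)$. The dictionary consists of the functions

$$f_\sigma(x)=a\,\sigma_x\,z\quad(x\in[N]),\qquad\sigma\in\{\pm1\}^N.$$

Every $f\in\operatorname{conv}\mathcal F$ has $f(x)=t_xz$ with $|t_x|\le a$ for $x\in[N]$. By the definition of $\ell$, site $x$ contributes to $G(f)$ the amount

$$
t_xS_x-mA(t_x),\qquad\text{where}\quad A(t)=\ln\Big(1+\frac{e^t+e^{-t}-2}{K}\Big).\tag{2}
$$

Note that $A\ge0$ and $A(\pm a)\le\frac1{2K}$.

*The dictionary.* Choose $\sigma_x$ with $\sigma_xS_x=|S_x|$. Lemma 2, together with $a/\sqrt3>0.4$ and $\sqrt m\le K/2$, gives

$$
\mathbb E\max_jG(f_j)\ \ge\ N\Big(a\sqrt{\frac m3}-\frac m{2K}\Big)\ \ge\ 0.15\,N\sqrt m.\tag{3}
$$

*The estimator.* Write $\hat f(x)=\hat t_xz$. Drop $A$ and condition on $\mathcal G$. Since $|\hat t_x|\le a<0.7$ and $\mathbb E|T_x|\le\sqrt m/10$,

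$$
\mathbb E\,G(\hat f)\ \le\ \sum_{x=1}^N\mathbb E\,\hat t_xS_x\ =\ \sum_{x=1}^N\mathbb E\,\hat t_xT_x\ \le\ 0.07\,N\sqrt m.\tag{4}
$$

Finally, $\lfloor s\rfloor\ge s/2$ for $s\ge1$. Hence $\sqrt m\ge\frac13\min\{K,\sqrt{n/N}\}$ and $N\ge\frac12\ln M$. By (1),

$$
\sup_\pi\mathcal E_\pi(\hat f)\ \ge\ \frac{0.08\,N\sqrt m}{100n}\ \ge\ \frac1{3750}\min\Big\{\frac{KN}n,\sqrt{\frac Nn}\Big\}\ \ge\ \frac{\psi}{7500}.\qquad\square
$$

## 4. Proof of (b)

In Section 3, an unrestricted estimator could profit from the fact that only two labels occur at the sites $1,\dots,N$. We therefore spread the labels over all classes.

For a law $P$ on $[K]$, put $g(v,P)=\ln K-\mathbb E_{Y\sim P}\,\ell(v,Y)$. Cross-entropy is at least entropy, and $\ln s\le s-1$. So for every $v\in\mathbb R^K$,

$$
g(v,P)\ \le\ \sum_yP(y)\ln\big(KP(y)\big)\ \le\ K\sum_y\Big(P(y)-\frac1K\Big)^2.\tag{5}
$$

Let $z=(1,-1,1,-1,\dots)$, with last entry $0$ if $K$ is odd. Let $q\ge2/3$ be the fraction of nonzero entries of $z$. For $|u|\le1$ set $P_u(y)=(1+uz_y)/K$, and use the urn with $P_\pm=P_{\pm1}$.

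Site $x$ contributes $m\,g(f(x),P_{S_x/m})$ to $G(f)$. This is affine in $S_x$, so for an estimator, conditioning on $\mathcal G$ replaces $S_x$ by $T_x$. By (5), $g(v,P_u)\le qu^2$. Hence every estimator satisfies

$$
\mathbb E\,G(\hat f)\ \le\ \sum_{x=1}^N\frac{q\,\mathbb ET_x^2}m\ \le\ \frac{qN}{100}.\tag{6}
$$

On the other hand, for $|t|\le1$,

$$
g(tz,P_u)=qut-\ln\big(1+q(\cosh t-1)\big)\ \ge\ q(ut-t^2).\tag{7}
$$

Now take $m=1$, $N=\lfloor\log_2M\rfloor$, and the dictionary $f_\sigma(x)=\sigma_xz/2$ with $\sigma\in\{\pm1\}^N$. By (7), the choice $\sigma_x=S_x$ has gain at least $qN/4$. Then (1) and (6) give

$$\sup_\pi\mathcal E_\pi(\hat f)\ge\frac{0.24\,qN}{100n}\ge\frac{\ln M}{1250\,n}.\qquad\square$$

## 5. Proof of (c) and (d)

The first step is the classical telescoping argument [C, Y, JRT], included for completeness. For a probability vector $\theta$, put

$$\lambda(\theta,Z)=-\beta\ln\sum_j\theta_je^{-\ell_j(Z)/\beta}.$$

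This is convex in $\theta$. By the definition of $w^i$, for every $j$,

$$
\sum_{i=0}^{n-1}\lambda(w^i,Z_{i+1})=-\beta\ln\Big(\frac1M\sum_{k=1}^Me^{-\sum_{i\le n}\ell_k(Z_i)/\beta}\Big)\le\sum_{i=1}^n\ell_j(Z_i)+\beta\ln M.
$$

Take expectations. Since $Z_{i+1}$ is independent of $w^i$, it may be replaced in each term on the left by a fresh observation $Z=(X,Y)$. Jensen's inequality then gives

$$
\mathbb E\,\lambda(\hat\theta,Z)\le\min_jR(f_j)+\frac{\beta\ln M}n.\tag{8}
$$

For $\beta=1$, $\lambda(\hat\theta,Z)$ is exactly the loss of the estimator in (d). This proves (d).

For (c), write $f_\theta=\sum_j\theta_jf_j$. On $[-B,B]^K$, all softmax probabilities lie in $[e^{-2B}/K,\ e^{2B}/K]$.

*Suppose $\beta=e^{2B}K$.* Differentiate $\ell(\cdot,y)$ at $v\in[-B,B]^K$ in a direction $h$. With $p=\operatorname{softmax}(v)$ and $\bar h=\sum_kp_kh_k$,

$$
\ell'=\bar h-h_y,\qquad \ell''=\sum_kp_k(h_k-\bar h)^2\ \ge\ p_y\,(\ell')^2\ \ge\ (\ell')^2/\beta.
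$$

(Bounds of this type are known from online learning [HK]. This line replaces Lemmas 1 and 2 of [AD].) Thus $e^{-\ell(\cdot,y)/\beta}$ is concave on the cube, and so $\ell(f_\theta(X),Y)\le\lambda(\theta,Z)$. By (8), $\mathcal E_\pi(\hat f)\le e^{2B}K(\ln M)/n=e^{2B}\psi$.

*Suppose $\beta=B\sqrt{2n/\ln M}$.* Hoeffding's lemma [H] states that $\ln\mathbb Ee^{sV}\le s\,\mathbb EV+s^2r^2/8$ for all real $s$ if $V$ takes values in an interval of length $r$. The losses $\ell_j(Z)$ lie in an interval of length $4B$. By convexity of $\ell$ and this lemma with $s=-1/\beta$,

$$\ell(f_\theta(X),Y)\le\sum_j\theta_j\ell_j(Z)\le\lambda(\theta,Z)+\frac{2B^2}\beta.$$

By (8), $\mathcal E_\pi(\hat f)\le2\sqrt2\,B\sqrt{(\ln M)/n}\le e^{2B}\psi$. $\square$

This completes the proof of Theorem 1.

## 6. Further consequences of the urn

Nothing in this section is needed for Theorem 1.

**Theorem 3.** Let $K,M\ge2$.

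**(i)** Theorem 1(a) remains true with $\operatorname{span}\mathcal F$ in place of $\operatorname{conv}\mathcal F$.

**(ii)** Under the hypotheses of Theorem 1(a), there is a dictionary for which every estimator with values in $\mathcal F$ has $\mathcal E_\pi(\hat f)\ge10^{-3}\sqrt{(\ln M)/n}$ for some $\pi$.

**(iii)** Suppose $|\mathcal X|\ge M$ and $\Lambda:=\ln(1+M/\sqrt n)<n$. There is a dictionary for which every estimator satisfies

$$
\sup_\pi\Big[\mathbb ER(\hat f)-\inf_{f\in\operatorname{conv}\mathcal F}R(f)\Big]\ge10^{-4}\min\Big\{\frac Mn,\sqrt{\frac\Lambda n}\Big\}.
$$

The same holds in probability space, where a prediction $p$ has loss $-\ln p_y$ and the infimum is over the convex hull of the functions $\operatorname{softmax}(f_j)$.

To my knowledge, (i) is new. It shows that negative or unbounded weights on the scores cannot remove the dependence on $K$.

Part (ii) contains Theorem 2 of [AD], which treats the empirical risk minimizer for large $M$ and $n\ge32\pi M\ln M$. Bounds of this kind for other losses are in [JRT, L]. Part (iii) gives Theorems 9 and 12 of [AD], which assume $|\mathcal X|\ge2^M$. We do not revisit their results on the $0/1$ loss or their upper bounds for convex aggregation.

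*Proof of (i).* Repeat Section 3 with the same $N$, $m$, $a$ and labels, changing only $z$. Let $k=\lfloor K/(2\sqrt m)\rfloor\ge1$. Let $z$ consist of $k$ consecutive pairs $(1,-1)$ followed by zeros. Then $q=2k/K$ satisfies $\frac12\le q\sqrt m\le1$.

Formula (2) now holds with $A(t)=\ln(1+q(\cosh t-1))$. Since $mA(\pm a)\le mq/4\le\sqrt m/4$, we still have $\mathbb E\max_jG(f_j)\ge0.15\,N\sqrt m$.

For $|u|\le1$, let $P$ be the mixture of the uniform law on $[K]$, with weight $1-|u|$, and the uniform law on $\{y:z_y=\operatorname{sgn}u\}$, with weight $|u|$. Then $\mathbb E_Pz_Y=u$, and (5) gives, for every real $t$,

$$tu-A(t)=g(tz,P)\le u^2\Big(\frac Kk-1\Big)\le\frac{2u^2}q.$$

Condition on $\mathcal G$ and apply this with $u=T_x/m$. For any estimator in the span,

$$\mathbb E\,G(\hat f)\le\sum_{x=1}^N\frac{2\,\mathbb ET_x^2}{qm}\le\frac{0.02\,N}q\le0.04\,N\sqrt m.$$

So the conclusions of (3) and (4) both hold, and the proof ends as before. $\square$

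*Proof of (ii).* Repeat Section 3 with $m=\lfloor n/N\rfloor$. Now $\hat t_x=\pm a$, so the term $mA(a)$ in (2) is the same for the estimator and the dictionary, and it cancels. The excess risk, averaged over the signs, is therefore at least

$$\frac{(0.4-0.07)N\sqrt m}{100n}\ge10^{-3}\sqrt{\frac{\ln M}n}.\qquad\square$$

*Proof of (iii).* Let $b\ge1$ be an integer and let $d\ge1$ be a power of two, with $d\,2^b\le M$ and $bd^2\le n$. Use the urn and the vector $z$ of Section 4, with $m=d$ and with $N=bd$ sites indexed by $(j,r)\in[b]\times[d]$. This needs $bd+1\le M$ points.

Let $H$ be a $d\times d$ Hadamard matrix, that is, a $\pm1$ matrix with orthogonal rows. A tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ will do. Take the dictionary

$$f_{i,\tau}(j,r)=\tfrac14H_{ir}\tau_j\,z,\qquad i\in[d],\ \tau\in\{\pm1\}^b.$$

Each $U_{ij}=\sum_rH_{ir}S_{(j,r)}$ is a sum of $d^2$ independent fair signs. So $\mathbb E|U_{ij}|\ge d/\sqrt3$, as in Lemma 2. Choose signs $\tau^i_j$ with $\tau^i_jU_{ij}=|U_{ij}|$, and put

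$$f^*=\frac1d\sum_{i=1}^df_{i,\tau^i}\in\operatorname{conv}\mathcal F.$$

Write $f^*(x)=t_xz$, so that $|t_x|\le\frac14$. By construction and by orthogonality,

$$\sum_xt_xS_x=\frac1{4d}\sum_{i,j}|U_{ij}|,\qquad m\sum_xt_x^2=\frac N{16}.$$

Hence (7) gives

$$\mathbb E\,G(f^*)\ge qN\Big(\frac1{4\sqrt3}-\frac1{16}\Big)\ge0.08\,qN.$$

Together with (6), this shows that every estimator satisfies

$$\mathbb E\big[R(\hat f)-R(f^*)\big]\ge\frac{0.07\,qN}{100n}\ge\frac{bd}{2200\,n}.\tag{9}$$

In probability space, let $f_{i,\tau}(j,r)$ instead be the centred logarithm of $P_{H_{ir}\tau_j/4}$. Its entries are at most $\ln(5/3)<1$ in absolute value. The same average, taken over probabilities, predicts $P_{t_x}$ at site $x$. Since $\ln(1+s)\ge s-s^2$ for $|s|\le\frac12$, the prediction $P_t$ gains $\mathbb E_{P_u}\ln(1+tz_Y)\ge q(ut-t^2)$, exactly as in (7). The proof of (6) applies to any predicted probability vector. So (9) holds in this setting too.

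It remains to choose $b$ and $d$. Let $b=\max\{1,\lfloor\Lambda\rfloor\}$, so that $\Lambda/2\le b\le n$, and let

$$D=\min\{M/2^b,\ \sqrt{n/b}\}.$$

If $b=1$, then $D=\min\{M/2,\sqrt n\}$. If $b\ge2$, then $2^b\le e^b-1\le M/\sqrt n$, so $D=\sqrt{n/b}$. In both cases $D\ge1$ and $bD\ge\frac12\min\{M,\sqrt{n\Lambda}\}$.

Let $d$ be the largest power of two not exceeding $D$. Then $d\,2^b\le M$, $bd^2\le n$, and $bd\ge\frac14\min\{M,\sqrt{n\Lambda}\}$. Substituting in (9) finishes the proof. $\square$

## References

[AD] F. Abramovich and O. Davidovitch-Servadio. Optimal aggregation in multiclass classification. arXiv preprint, October 2026.

[C] O. Catoni. *Statistical Learning Theory and Stochastic Optimization.* Lecture Notes in Mathematics 1851, Springer, 2004.

[F+] D. J. Foster, S. Kale, H. Luo, M. Mohri and K. Sridharan. Logistic regression: the importance of being improper. COLT 2018. arXiv:1803.09349.

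[H] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[HK] E. Hazan and S. Kale. Newtron: an efficient bandit algorithm for online multiclass prediction. NIPS 2011.

[HKL] E. Hazan, T. Koren and K. Y. Levy. Logistic regression: tight bounds for stochastic and online optimization. COLT 2014. arXiv:1405.3843.

[JRT] A. Juditsky, P. Rigollet and A. B. Tsybakov. Learning by mirror averaging. *Ann. Statist.* 36 (2008), 2183–2206. arXiv:math/0511468.

[L] G. Lecué. Suboptimality of penalized empirical risk minimization in classification. COLT 2007.

[LRS] T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. COLT 2015. arXiv:1502.06134.

[R] P. Rigollet. Kullback–Leibler aggregation and misspecified generalized linear models. *Ann. Statist.* 40 (2012), 639–665.

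[T] A. B. Tsybakov. Optimal rates of aggregation. COLT 2003.

[Y] Y. Yang. Mixing strategies for density estimation. *Ann. Statist.* 28 (2000), 75–87.
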